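\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Distance and collapse of $\CP^1$ lumps on a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The $L^2$ metrics governing the slow motion of $\CP^1$ lumps on a flat cylinder are known to be incomplete in every degree $n\ge2$. We determine their distance functions up to a factor depending only on $n$: the distance between two lumps is comparable to the $L^2$ distance between the fields plus the quadratic Wasserstein distance between the energy densities. This identifies the completions, up to bi-Lipschitz equivalence, with spaces of ideal lumps homeomorphic to $\C^\times\times\C^{2n-2}$. The same formula holds on spheres and tori, but it fails in all large degrees on a curve of genus nine. We also prove that almost every geodesic exists for all time, both on the cylinder and on every compact surface.
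\end{abstract}

\section{Introduction}

Solitons that saturate a Bogomol'ny\u\i\ bound exert no static forces on each other, and Manton proposed that at low speed they follow geodesics of the $L^2$ metric on their moduli space \cite{Man}. In the $\CP^1$ $\sigma$-model on a surface $\Sigma$, first treated in this way by Ward \cite{War}, the solitons are holomorphic maps $\Sigma\to\CP^1$, called lumps. Unlike monopoles and vortices, lumps have no preferred size, and they can shrink to a point along a path of finite length. The resulting incompleteness was established by Sadun and Speight for compact $\Sigma$ \cite{SadSpe}. Rom\~ao showed that on a flat cylinder the lumps of degree $n$ with fixed endpoints form a K\"ahler manifold, which is incomplete exactly when $n\ge2$ \cite{Rom}.

Incompleteness asserts that one divergent Cauchy sequence exists. It does not say which degenerations lie at finite distance, how far apart two nearly collapsed configurations are, or whether a typical motion ends in collapse. For one lump on the round sphere, Speight described the boundary and expressed the expectation that generic geodesics avoid it \cite{SpeL2}. The volume of the moduli spaces on compact surfaces was computed by Liu \cite{Liu}. For instantons, the corresponding completion problem was studied by Feehan \cite{Fee}, following Donaldson.

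The closest recent work comes from optimal transport. Antonini, Cavalletti and Lerario \cite{ACL} showed that the Wasserstein distance induces a complete length metric on the space of projective hypersurfaces, which is of Weil--Petersson type away from the discriminant. Yang \cite{Yan} relates such metrics on projective cycle spaces to normalisation and proves sharp H\"older bounds. Cavalletti, Cecchi and Lerario \cite{CCL} identify the Weil--Petersson and Wasserstein norms on analytic cycle spaces and compare the distances near good cycles. A lump on a compact surface can be regarded as a cycle by taking its graph, so we claim no novelty for the purely topological description of the completion in that case. There are also general H\"older estimates for K\"ahler distances in terms of potentials \cite{Li,GGZ}. To our knowledge, none of these works gives a Lipschitz estimate for the distance that is uniform up to collapse, or covers the cylinder.

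Our main result is such an estimate. If $d$ is the geodesic distance between lumps $W,W'$ of degree $n$ on the cylinder, and $\T$ is the quadratic Wasserstein distance between their energy densities, then
\[
\tfrac12\bigl(\|\dist(W,W')\|_{L^2}+\T\bigr)\;\le\; d\;\le\; C_n\bigl(\|\dist(W,W')\|_{L^2}+\T\bigr).
\]
The constant depends on $n$ alone, however concentrated or widely separated the lumps may be.

Section~\ref{secideal} introduces the notation and the space of ideal lumps. The estimate is proved in section~\ref{secdist}, and in section~\ref{seccomp} we deduce the completion, which contains Rom\~ao's theorem. In section~\ref{secrare} we show that collapse has probability zero, confirming Speight's expectation in every degree and genus. Section~\ref{seccompact} extends the estimate to genus zero and one, and disproves its extension to all compact surfaces. Section~\ref{secdisc} lists what remains open. Two technical lemmas are proved in the appendices.

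\section{Lumps and ideal lumps on a cylinder}\label{secideal}

Let $\Sigma=\C/2\pi i\mathbb Z$, with coordinate $z=x+iy$ and flat area measure $\mu$, and put $w=e^z$. The target $\CP^1=S^2$ is round of unit radius, with area measure $\alpha$. We represent its points by unit vectors in $\C^2$ and write $a\wedge b$ for the determinant, so that $|a\wedge b|=\sin\frac12\dist(a,b)$ for unit vectors.

A lump of degree $n\ge1$ is a rational function of $w$ of degree $n$ \cite[Lemma 2.1]{Rom}. Its endpoints are its limits $p$ and $q$ as $x\to-\infty$ and $x\to+\infty$. We fix them, with $p\ne q$ if $n=1$, and set
\[
\X=\Bigl\{F(w)=\sum_{k=0}^nF_kw^k:\ F_k\in\C^2,\ F_n=q,\ F_0\in\C^\times p\Bigr\}\cong\C^\times\times\C^{2n-2}.
\]
The moduli space $\M=\M_n^{(p,q)}$ is the set of $F\in\X$ without zeros, the lump being $W_F=[F]$. It is the complement of the zero set of the resultant, so it is connected and dense in $\X$. The $L^2$ metric
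\begin{equation}\label{metric}
\gamma(\dot F,\dot F)=\int_\Sigma\frac{4|\dot W|^2}{(1+|W|^2)^2}\,d\mu=\int_\Sigma\frac{4|F\wedge\dot F|^2}{|F|^4}\,d\mu
\end{equation}
is a smooth K\"ahler metric on $\M$ \cite[Theorem 3.3]{Rom}. We denote its distance function by $d$.

Elements of $\X$ will be called \emph{ideal lumps}. An ideal lump $F$ is equivalent to a pair $(W_F,Z_F)$. Here $Z_F$ is the divisor of zeros of $F$, which records the positions of collapsed lumps, and $W_F=[F]$ is a lump of degree $n-\deg Z_F$ with endpoints $p,q$. For $u\in S^2\setminus\{p,q\}$, the polynomial $f_u=F\wedge u$ has a divisor $Z_u(F)$ of degree $n$ on $\Sigma$. The energy of $F$ is the measure
\begin{equation}\label{energy}
e_F=W_F^*\alpha+4\pi Z_F=\int_{S^2}Z_u(F)\,d\alpha(u),
\end{equation}
which has mass $4\pi n$ and exponentially decaying tails.

For $F,G\in\X$ define
\[
\T(F,G)^2=\min_\Pi\int\dist(z',z'')^2\,d\Pi(z',z''),
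\]
where $\Pi$ runs over the measures on $\Sigma\times\Sigma$ with marginals $e_F$ and $e_G$ (see \cite{Vil}). Put
\begin{equation}\label{defD}
D(F,G)=\|\dist(W_F,W_G)\|_{L^2(\Sigma)}+\T(F,G).
\end{equation}
This is finite because both maps approach their endpoints exponentially. It is a metric on $\X$ because $W_F$ and $e_F$ determine $Z_F$.

In the next two sections, $A\lesssim B$ means $A\le CB$, and all constants depend only on $n$.

\section{The distance between two lumps}\label{secdist}

\begin{theorem}\label{thmmain}
For each $n\ge1$ there is a constant $C_n$ such that, for all endpoints $p,q$ and all $F,G\in\M_n^{(p,q)}$,
\[
\tfrac12D(F,G)\le d(F,G)\le C_nD(F,G).
\]
\end{theorem}

The lower bound follows from the next lemma. The observation that an $L^2$ metric of this kind measures the cost of transporting divisors is made, for hypersurfaces, in \cite{ACL}.

\begin{lemma}\label{lemlower}
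Each of the two terms in (\ref{defD}) is at most $d(F,G)$.
\end{lemma}

\begin{proof}
Let $W_t$, $0\le t\le1$, be a smooth path in $\M$ from $F$ to $G$, and let $E=\int_0^1\gamma(\dot W,\dot W)\,dt$. The infimum of $E$ over such paths is $d^2$. The Cauchy--Schwarz inequality at each point of $\Sigma$ gives $\|\dist(W_0,W_1)\|^2_{L^2}\le E$.

By Sard's theorem for the map $(t,z)\mapsto W_t(z)$, almost every $u$ is a regular value of all the $W_t$. Its $n$ preimages $z_j(t,u)$ then move smoothly, with velocity $-\dot W/\partial_zW$. Changing variables from $u$ to $z$ gives
\[
\int_{S^2}\sum_j|\dot z_j(t,u)|^2\,d\alpha(u)=\gamma(\dot W,\dot W).
\]
By (\ref{energy}), pairing $z_j(0,u)$ with $z_j(1,u)$ defines a measure $\Pi$ with the correct marginals. Its cost is at most $E$.
\end{proof}

For the upper bound we shall join $F$ to $G$ inside the pencil $F+sG$. First we show that $D$ controls the ratios $f_u/g_u$, where $g_u=G\wedge u$.

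\begin{lemma}\label{lempot}
Let $F,G\in\X$ and $D=D(F,G)$. There are functions $\kappa_0\ge0$ on $\Sigma$ and $\kappa\ge0$ on $\Sigma\times S^2$ such that, almost everywhere,
\[
\bigl|\log|F|-\log|G|\bigr|\le CD+\kappa_0,\qquad
\bigl|\log|f_u/g_u|\bigr|\le CD+\kappa(\cdot,u),
\]
and $\int\kappa_0^4\,d\mu+\iint\kappa^4\,d\mu\,d\alpha\lesssim D^2$.
\end{lemma}

\begin{proof}
Put $L_\delta(r)=\log(1+\delta/r)$. If $r',r''>0$ and $|r'-r''|\le\delta$, then
\[
|\log r'-\log r''|\le L_\delta(r')+L_\delta(r''),
\]
and this remains true if $r',r''$ are replaced on the left by $\min(1,r')$, $\min(1,r'')$. Since balls of radius $r$ have area $\lesssim r^2$,
\begin{equation}\label{L4}
\int_\Sigma L_\delta(\dist(z,z'))^4\,d\mu(z)\lesssim\delta^2\int_0^\infty\frac{\lambda^3\,d\lambda}{(e^\lambda-1)^2}\lesssim\delta^2 .
\end{equation}

We have $f_u=(q\wedge u)\prod_{z'\in Z_u(F)}(e^z-e^{z'})$. For $a\in\C^2\setminus\{0\}$, the mean of $\log|a\wedge u|$ over $u$ is $\log|a|$ plus a universal constant. Averaging $\log|f_u|$ therefore gives
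\[
\log|F(z)|=\frac1{4\pi}\int k(z,z')\,de_F(z'),\qquad k(z,z')=\log|e^z-e^{z'}|.
\]
The function $k(z,z')-\log\min(1,\dist(z,z'))$ is Lipschitz in $z'$, with a universal constant. Let $\Pi$ be optimal for $\T(F,G)$ and write $\delta=\dist(z',z'')$. Then
\[
\bigl|\log|F(z)|-\log|G(z)|\bigr|\lesssim\int\delta\,d\Pi+\int\bigl[L_\delta(\dist(z,z'))+L_\delta(\dist(z,z''))\bigr]d\Pi .
\]
The first term is $\lesssim\T$. By H\"older's inequality and (\ref{L4}), the fourth power of the second term has integral $\lesssim\T^2$. This gives $\kappa_0$.

Next let $a=F(z)/|F(z)|$, $b=G(z)/|G(z)|$ and
\begin{equation}\label{sigma}
\sigma(z)=|a\wedge b|,\qquad\text{so that}\qquad\int\sigma^2\,d\mu\le D^2 .
\end{equation}
The function $|a\wedge u|$ is half the chordal distance. The argument for (\ref{L4}), applied on $S^2$, thus gives
\[
\int_{S^2}\Bigl|\log\frac{|a\wedge u|}{|b\wedge u|}\Bigr|^4d\alpha(u)\lesssim\sigma(z)^2 .
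\]
Take $\kappa=\kappa_0+\bigl|\log(|a\wedge u|/|b\wedge u|)\bigr|$.
\end{proof}

Lemma~\ref{lempot} says nothing about the argument of $f_u/g_u$. That information will come from Koebe's distortion theorem. For $k\in\mathbb Z$ and an arc of angles $I$, write
\[
A_k=\{s:e^k\le|s|<e^{k+1}\},\qquad B_k(I)=\{s\in A_k:\arg s\in I\},
\]
and let $2I$, $3I$ be the concentric arcs of twice and three times the length. If $m$ is a rational function of $w$ of degree at most $n$, its \emph{singular values} are its critical values and its values at $w=0,\infty$. There are at most $2n$ of them. We prove the following in Appendix~A.

\begin{lemma}\label{lemkoebe}
Regard such an $m$ as a function on $\Sigma$.
\begin{enumerate}
\item[(i)] Suppose $|I|=\pi/(9n)$ and no singular value in $\C^\times$ has argument in the interior of $3I$. Then $a_k=\mu\{m\in B_k(2I)\}$ satisfies $a_k\lesssim1$ and $a_k\lesssim a_{k+1}$ for all $k$.
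\item[(ii)] If no singular value lies in $e^{k-1}<|s|<e^{k+2}$, then $\mu\{m\in A_k\}\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
It remains to prove the upper bound. Let $F\ne G$ and $D=D(F,G)$.

\medskip\noindent\emph{Step 1: length and area.}
For all but finitely many $s\in\C$, the polynomial $(F+sG)/(1+s)$ belongs to $\M$, because the resultant of $F+sG$ is a nonzero polynomial in $s$. It tends to $F$ as $s\to0$ and to $G$ as $s\to\infty$. By (\ref{metric}), the area measure that $\gamma$ induces on the $s$-plane is
\[
\nu=\int_\Sigma\nu_z\,d\mu(z),\qquad \nu_z=\frac{4|F(z)\wedge G(z)|^2}{|F(z)+sG(z)|^4}\,d^2s .
\]
Each $\nu_z$ has mass at most $4\pi$, since it is the pullback of $\alpha$ by a M\"obius or constant map.

Almost every ray $\arg s=\theta$ is a path in $\M$ from $F$ to $G$. Average the lengths of these rays over $\theta\in I$, and apply the Cauchy--Schwarz inequality on each $B_j(I)$ in the coordinates $(\log|s|,\theta)$. This gives
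\begin{equation}\label{lengtharea}
d(F,G)\le|I|^{-1/2}\sum_{j\in\mathbb Z}\nu(B_j(I))^{1/2}.
\end{equation}

\medskip\noindent\emph{Step 2: choice of the sector.}
Fix three caps of radius $\pi/12$ in $S^2$, centred at equally spaced points of a great circle. By Lemma~\ref{lempot} we can choose a point $u_i\notin\{p,q\}$ in each cap such that the function $m_i=-f_{u_i}/g_{u_i}$ satisfies
\begin{equation}\label{tail}
\bigl|\log|m_i|\bigr|\le J+\kappa(\cdot,u_i),\qquad\int\kappa(z,u_i)^4\,d\mu(z)\lesssim D^2,
\end{equation}
where $J=\lceil CD\rceil$. The $u_i$ are at mutual distance at least $\pi/2$. The three functions $m_i$ have at most $6n$ singular values in total, so there is an arc $I$ to which Lemma~\ref{lemkoebe}(i) applies for all three. Put
\[
a_{ik}=\mu\{m_i\in B_k(2I)\},\qquad b_{ik}=\int_{\{m_i\in A_k\}}\sigma^2\,d\mu ,
\]
with $\sigma$ as in (\ref{sigma}).

\medskip\noindent\emph{Step 3: reduction to the functions $m_i$.}
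Given $z$, at least one $u_i$ is at distance $\ge\pi/4$ from both $W_F(z)$ and $W_G(z)$. For this $i$, the number $|m_i|$ is comparable to $|F|/|G|$ at $z$, and
\[
|F+sG|\ge|f_{u_i}+sg_{u_i}|\gtrsim|G|\,|s-m_i| .
\]
Hence the density of $\nu_z$ is $\lesssim\sigma^2|m_i|^2/|s-m_i|^4$.

If $m_i(z)$ lies in $B_k(2I)$ for some $k$ with $|k-j|\le1$, we use only $\nu_z(B_j(I))\le4\pi$. Otherwise $|s-m_i|\gtrsim\max(|s|,|m_i|)$ for all $s\in B_j(I)$. In that case
\[
\nu_z(B_j(I))\lesssim\sigma(z)^2e^{-2|j-k|},\qquad\text{where } m_i(z)\in A_k .
\]
Integrating over $z$, we obtain
\[
\nu(B_j(I))\lesssim\sum_{i=1}^3\Bigl(\sum_{|k-j|\le1}a_{ik}+\sum_{k\in\mathbb Z}e^{-2|j-k|}b_{ik}\Bigr).
\]
Since the square root is subadditive, (\ref{lengtharea}) becomes
\begin{equation}\label{sums}
d(F,G)\lesssim\sum_{i=1}^3\sum_{k\in\mathbb Z}\bigl(a_{ik}^{1/2}+b_{ik}^{1/2}\bigr).
\end{equation}

\medskip\noindent\emph{Step 4: summation.}
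For $|k|\ge J+2$, Chebyshev's inequality and (\ref{tail}) give
\[
a_{ik},\ b_{ik}\le\mu\{m_i\in A_k\}\lesssim\frac{D^2}{(|k|-J-1)^4}.
\]
These terms contribute $\lesssim D$ to (\ref{sums}).

There remain $\lesssim1+D$ values of $k$. For each of them $a_{ik}\lesssim1$, by Lemma~\ref{lemkoebe}(i). If $D\le1$, then $J\lesssim1$, and a bounded number of applications of the same lemma gives $a_{ik}\lesssim a_{i,J+2}\lesssim D^2$. Thus $a_{ik}\lesssim\min(1,D^2)$ in all cases.

By (\ref{sigma}) we always have $b_{ik}\le D^2$. By Lemma~\ref{lemkoebe}(ii) we also have $b_{ik}\lesssim1$, except for at most $6n$ values of $k$ for each $i$. The remaining terms of (\ref{sums}) therefore contribute
\[
\lesssim(1+D)\min(1,D)+D\lesssim D. \qedhere
\]
\end{proof}

\begin{remark}
Neither term of $D$ can be dropped. The lumps $e^{nz}$ and $-e^{nz}$ have the same endpoints and the same energy density. On the other hand, two ideal lumps can have the same map $W_F$ and different divisors $Z_F$. The lumps approximating them are then close in $L^2$, but not in the distance $d$.
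\end{remark}

\section{Completion of multilump metrics}\label{seccomp}

\begin{theorem}\label{thmcomp}
The distance $d$ extends to a metric on $\X\cong\C^\times\times\C^{2n-2}$ satisfying $\frac12D\le d\le C_nD$. This metric induces the usual topology, its closed balls are compact, and $(\X,d)$ is the completion of $\M_n^{(p,q)}$.
\end{theorem}

\begin{proof}
Suppose that $F^{(j)}\to F$ in the usual topology of $\X$. The maps $W_{F^{(j)}}$ converge almost everywhere to $W_F$. The divisors $Z_u(F^{(j)})$ converge for every $u\ne p,q$, so the energies converge weakly. Outside a fixed compact subset of $\Sigma$, the distance to the nearer endpoint and the energy density are $O(e^{-|x|})$, uniformly in $j$. Hence both terms of $D(F^{(j)},F)$ tend to zero, and $D$ is continuous.

Now fix $G$ and suppose that $D(F,G)\le R$. By Lemma~\ref{lempot}, $\log|F|$ is bounded in $L^1(\{|x|<1\})$ in terms of $G$ and $R$. Since it is subharmonic, $|F|$ is bounded on $|w|=1$, and so the coefficients $F_k$ are bounded. As $\kappa_0\in L^4$, we may let $x\to-\infty$ in the same lemma along points where $\kappa_0\to0$. This gives $\bigl|\log|F_0|-\log|G_0|\bigr|\le CR$.

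Closed $D$-balls are therefore compact in the usual topology. It follows that $D$ is complete and induces that topology. Since $\M$ is dense in $\X$, Theorem~\ref{thmmain} finishes the proof.
\end{proof}

Thus a sequence of lumps is Cauchy exactly when it converges to an ideal lump. The completion retains the positions and multiplicities of the collapsed lumps and forgets their shapes. For $n\ge2$, the set $\X\setminus\M$ is a nonempty hypersurface, since it contains polynomials divisible by $w-1$. We recover \cite[Theorem 6.1]{Rom} in the following stronger form.

\begin{corollary}\label{corcollapse}
For $n\ge2$, every lump is the initial point of a geodesic that converges in finite time to an ideal lump $F$ with $Z_F\ne0$.
\end{corollary}

\begin{proof}
The completion is a length space with compact balls. It therefore contains a shortest path from the given lump to the closed set $\X\setminus\M$. Apart from its last point, this path is a geodesic of $\M$.
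\end{proof}

\section{Rarity of collapse}\label{secrare}

The geodesics of Corollary~\ref{corcollapse} are exceptional, and this is not special to the cylinder. For a compact Riemann surface $\Sigma$ with a smooth conformal metric, let $\M_n$ be the variety of holomorphic maps $\Sigma\to\CP^1$ of degree $n$. The first integral in (\ref{metric}) again defines $\gamma$. When $n$ is small compared to the genus, $\M_n$ may be singular or reducible.

\begin{theorem}\label{thmae}
Let $M$ be either $\M_n^{(p,q)}$, or the smooth locus of an irreducible component of $\M_n$ for any compact $\Sigma$ and any $n\ge1$. For almost every unit tangent vector to $M$, with respect to Liouville measure, the corresponding geodesic is defined for all time.
\end{theorem}

The proof uses conservation of phase volume, in the manner familiar from collision problems in celestial mechanics \cite{Saa}. The analytic input is the next lemma, which is proved in Appendix~B.

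\begin{lemma}\label{lemcap}
Let $X$ be a connected complex manifold, and let $\varsigma\not\equiv0$ be a holomorphic section of a hermitian line bundle on $X$. Let $M\subset X$ be an open set containing $\{\varsigma\ne0\}$. Suppose that $M$ carries a K\"ahler metric which has a bounded plurisubharmonic potential near every point of $X$. Let $K\subset X$ be compact, scale $\varsigma$ so that $|\varsigma|<1/e$ on $K$, and put $\psi=\log(-\log|\varsigma|^2)$. Then
\[
\int_{K\cap M}\bigl(1+|\nabla\psi|^2\bigr)\,d{\rm vol}<\infty .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmae}]
We first check the hypotheses of the lemma, using potentials of the kind found in \cite{Bap}.

On the cylinder, take $X=\X$ and let $\varsigma$ be the resultant. Up to a constant factor, (\ref{metric}) has the potential
\[
\int_{x>0}\bigl(\log|F|^2-2nx\bigr)\,d\mu+\int_{x<0}\bigl(\log|F|^2-\log|F_0|^2\bigr)\,d\mu .
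\]
The subtracted terms are pluriharmonic on $\X$, and the integrands decay exponentially, locally uniformly in $F$. So this function is plurisubharmonic. It is locally bounded because $|F|\ge|f_u|$ and $f_u$ is a fixed multiple of a monic polynomial.

For compact $\Sigma$, the variety $\M_n$ is Zariski open in a projective Quot scheme \cite{BDW}. Resolving the singularities of the closure of $M$ gives a projective manifold $X$ in which $M$ is Zariski open. Let $\varsigma$ be a section of a very ample bundle that vanishes on $X\setminus M$. Locally on $X\times\Sigma$, the universal family is given by holomorphic functions $F_\beta(b,z)\in\C^2$ with $F_\beta(b,\cdot)\not\equiv0$. If $\chi_\beta$ is a subordinate partition of unity on $\Sigma$, then
\[
\sum_\beta\int\chi_\beta\log|F_\beta(b,\cdot)|^2\,d\mu
\]
is a local plurisubharmonic potential, up to a constant factor. It is locally bounded by the Weierstrass preparation theorem.

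Now fix a compact set $K\subset X$ and a time $T$. For a unit vector $v$, let $c_v$ be its geodesic and $t_+(v)$ its forward existence time. The geodesic flow is injective and preserves Liouville measure wherever it is defined. Hence
\[
\int\!\int_0^{\min(T,t_+(v))}\bigl(1_K|\nabla\psi|\bigr)(c_v(t))\,dt\,dv\le CT\int_{K\cap M}|\nabla\psi|\,d{\rm vol}<\infty .
\]
For almost every $v$, the inner integral is finite and $\varsigma(c_v(0))\ne0$. Suppose that such a geodesic has $t_+(v)\le T$ and stays in $K$. Then $\psi$ is bounded along it, so it stays in a compact subset of $M$. This contradicts $t_+(v)<\infty$.

Every geodesic with $t_+<\infty$ stays in some compact subset of $X$. This is trivial when $X$ is compact, and follows from Theorem~\ref{thmcomp} on the cylinder. Countably many choices of $K$ and $T$, together with time reversal, complete the proof.
\end{proof}

\section{Lumps on compact surfaces}\label{seccompact}

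On a compact surface, (\ref{defD}) still defines $D$, and the proof of Lemma~\ref{lemlower} still gives $D\le2d$. For genus $g$ and $n\ge\max(2g-1,g+1)$, the space $\M_n$ is a connected manifold, being a nonempty Zariski open set in a projective bundle over the Jacobian. It is natural to ask whether $d\le CD$ throughout this range. The answer depends on the surface. Constants in this section may depend on $\Sigma$ and its metric.

\subsection{Genus zero and one}

\begin{theorem}\label{thmlow}
Let $\Sigma$ be compact of genus $g\le1$, with any smooth conformal metric, and let $n\ge g+1$. Then $\frac12D\le d\le CD$ on $\M_n$.
\end{theorem}

\begin{proof}
A change of conformal metric alters $d$ and $D$ by bounded factors, so we may take $\Sigma$ round or flat. Two lumps are given by nowhere vanishing sections $F$ of $L\otimes\C^2$ and $G$ of $L'\otimes\C^2$, where $L,L'$ have degree $n$. Give both bundles hermitian metrics of constant curvature. Then
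\[
\Delta(\log|F|-\log|G|)=\tfrac12(e_F-e_G).
\]
After rescaling $G$, the proof of Lemma~\ref{lempot} applies with $k$ the Green function, normalised to have singularity $\log\dist$. It bounds $\ell_u=\log|f_u|-\log|g_u|$.

Suppose first that $L=L'$, which we can always arrange on the sphere. The sections $F+sG$ have no zeros for all but finitely many $s$. The proof of Theorem~\ref{thmmain} therefore carries over once Lemma~\ref{lemkoebe} is available, and this is checked in Appendix~A.

On the torus, we claim that a translation by $O(D)$ makes $L'$ isomorphic to $L$. Translation at unit speed has $\gamma$-norm $\sqrt{4\pi n}$. Such a translation thus costs length $O(D)$ and changes $D$ by $O(D)$, so the claim suffices. It is obvious unless $D$ is small, which we now assume.

Choose $u$ with $\int\kappa(z,u)^4\,d\mu\lesssim D^2$, and let $Z,Z'$ be the divisors of $f_u,g_u$. For small $r\ge D$, H\"older's inequality bounds the mean of $|\ell_u|$ over any annulus of radii $r$ and $2r$ by a constant $C_0$. Fix $N>2e^{2C_0}$. By the pigeonhole principle there is $r$ with $D\le r\lesssim D$ such that no two points of $Z+Z'$ are at a distance in $(r,Nr]$. These points then form clusters of diameter at most $r$, separated by more than $Nr$.

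About a point of a cluster, the mean of $\ell_u$ on a circle of radius $\varrho\in(r,Nr)$ is $c+j\log\varrho$, where $j$ is the degree of $Z-Z'$ in the cluster. Comparing the annuli $(r,2r)$ and $(Nr/2,Nr)$ gives $|j|\log(N/2)\le2C_0$, so $j=0$. Hence $Z$ and $Z'$ can be matched within distance $r$, and the claim follows from Abel's theorem.
\end{proof}

\subsection{Failure in higher genus}

\begin{theorem}\label{thmfail}
Let $\Sigma$ be the compact curve of genus nine defined by $\eta^4=\xi^8+\xi^3+1$, with any smooth conformal metric. For every $n\ge22$, the ratio $d/D$ is unbounded on $\M_n$.
\end{theorem}

The map $\xi$ has a first-order deformation that is obstructed at second order. We shall cancel the obstruction by a small cluster of lumps. The deformations with parameters $t$ and $-t$ require almost the same cluster, but one cannot pass from one to the other without changing it.

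\begin{proof}
\emph{Step 1: the curve.}
There are four points $a_j$ over $\xi=\infty$. Near each of them $\zeta=1/\xi$ is a coordinate, and
\[
\eta=\iota_j\zeta^{-2}(1+O(\zeta^5)),\qquad\iota_j=i^j .
\]
Put $A=\sum a_j$. Decomposing under $\eta\mapsto i\eta$ shows that $H^0(2A)$ has basis $1,\xi,\xi^2,\eta$. The form $d\xi/\eta^3$ has divisor $4A$, so $H^0(K_\Sigma-2A)=H^0(2A)\,d\xi/\eta^3$.

At the point $b=(0,1)$, the function $\xi$ is a coordinate and $\eta=1+\xi^3/4+\cdots$. Hence $H^0(K_\Sigma-2A-4b)=0$. Write a holomorphic form as $\theta=\theta_j(\zeta)\,d\zeta$ near $a_j$. The form $\theta^*=(\eta-1)\,d\xi/\eta^3$ satisfies
\begin{equation}\label{thetastar}
\theta^*_j=-\iota_j^{-2}\zeta^2+O(\zeta^4),\qquad\theta^*=(\xi^3/4+\cdots)\,d\xi\ \text{ near } b .
\end{equation}

Let $U=\{|\xi|<\rho_0\}$ be a small disc about $b$. Suppose that $W$ has one pole near each $a_j$, with principal part $\varepsilon_j/(\zeta-s_j)$, and that its other poles lie in $U$. The residue theorem gives, for every holomorphic form $\theta$,
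\begin{equation}\label{residue}
\sum_j\varepsilon_j\theta_j(s_j)+R_\theta(W)=0,\qquad R_\theta(W)=\frac1{2\pi i}\oint_{\partial U}W\theta .
\end{equation}
Conversely, principal parts satisfying these equations belong to a meromorphic function \cite[\S18]{For}.

\medskip\noindent\emph{Step 2: the lumps.}
Allow a principal part $\sum_{l=1}^4\pi_l\xi^{-l}$ at $b$, and regard (\ref{residue}) as a system of equations for $(\varepsilon,s,\pi)$. The function $\xi$ gives the solution $\varepsilon_j=1$, $s=\pi=0$. The linearisation there is surjective because $H^0(K_\Sigma-2A-4b)=0$, and the principal part of $\eta$ lies in its kernel. The implicit function theorem provides a holomorphic family $W_t$, with $W_0=\xi$ and
\[
\varepsilon_j=1+O(t^2),\qquad s_j=\iota_jt+O(t^2),\qquad\pi_l=O(t^2).
\]
Taking $\theta=\theta^*$ in (\ref{residue}) gives
\[
R_{\theta^*}(W_t)=\pi_4/4=4t^2+O(t^3).
\]
So $W_t$ has degree eight for small $t\ne0$. From now on $t>0$ is small. Let $\Lambda_{\pm t}$ be the ideal lump $(W_{\pm t},(n-8)b)$.

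Since $n-4\ge2g$, there is a function $h$ whose only pole is at $b$, of order exactly $n-4$. The lumps $W^\pm=W_{\pm t}+ch$ have degree $n$, and they have the same $\varepsilon_j$, $s_j$ and $R_\theta$ as $W_{\pm t}$. As $c\to0$, they converge to $W_{\pm t}$ away from $b$, and the remaining energy concentrates at $b$. Choose $c\ne0$ so small that $D(W^\pm,\Lambda_{\pm t})\le t$.

\medskip\noindent\emph{Step 3: $D(W^+,W^-)=O(t)$.}
Let $\chi$ be a cutoff supported in $U$ and equal to one near $b$. For $-1\le\lambda\le1$, put
\[
\pi_l^\lambda=\tfrac{1+\lambda}2\pi_l(t)+\tfrac{1-\lambda}2\pi_l(-t),\qquad
V_\lambda=W_{\lambda t}+\chi\sum_l\bigl(\pi_l^\lambda-\pi_l(\lambda t)\bigr)\xi^{-l}.
\]
This is a smooth path of maps to $S^2$, joining $W_{-t}$ to $W_t$. Near $b$, the principal part of $V_\lambda$ has coefficients $\pi_l^\lambda$, and
\[
\pi_l^\lambda=O(t^2),\qquad\pi_4^\lambda=16t^2+O(t^3),\qquad\partial_\lambda\pi_l^\lambda=O(t^3).
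\]
It follows that $|\partial_\lambda V_\lambda|\lesssim t(1+|V_\lambda|)$ near $b$. The spherical speed is thus $O(t)$ there, and it is plainly $O(t)$ elsewhere.

Each $V_\lambda$ is holomorphic outside a fixed annulus, on which it is $C^1$-close to $\xi$. It therefore preserves orientation and has bounded distortion. The proof of Lemma~\ref{lemlower} applies with a bounded extra factor and gives $D(W_t,W_{-t})=O(t)$. Adding the same atom to both energies does not increase $\T$, so $D(W^+,W^-)=O(t)$.

\medskip\noindent\emph{Step 4: short paths do not move the cluster.}
Suppose that, along a sequence $t\to0$, there are paths in $\M_n$ from $W^+$ to $W^-$ of length $O(t)$. Every lump $W$ on these paths has $D(W,\Lambda_t)=O(t)$. Put $\rho=t^{2/5}$, and let $\Sigma_t$ be $\Sigma$ with the disc $\{|\xi|<\rho\}\subset U$ removed. We claim that
\[
\sup_{\Sigma_t}\dist(W,\xi)\to0,
\]
uniformly along the paths. This holds for $W_t$, even with $\rho/2$ in place of $\rho$, since $t^2/\rho^4\to0$.

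To prove the claim, take any points $z_t\in\Sigma_t$. Rescale to unit size a disc about $z_t$ whose radius is a small fixed multiple of $\dist(z_t,b)$. Along a subsequence, the rescalings of $\xi$ and $W_t$ converge to the same holomorphic map $V$. After rescaling, both terms of $D(W,\Lambda_t)$ are $O(t/\rho)\to0$. So the rescaled energies of $W$ converge weakly to $V^*\alpha$, and they are less than $2\pi$ on a fixed smaller disc. Holomorphic maps to $S^2$ with area less than $2\pi$ form a normal family, and the $L^2$ term identifies every limit with $V$. The claim follows.

Consequently $W$ has exactly one pole near each $a_j$ and no other poles in $\Sigma_t$, so (\ref{residue}) applies to it. Parametrise the path by arclength. Cauchy's estimates for the velocity of $1/W$ near $a_j$ give $|\dot\varepsilon_j|+|\dot s_j|\lesssim1$. Hence $\varepsilon_j-1$ and $s_j$ are $O(t)$.

On the annulus $\rho<|\xi|<\rho_0$, the function $W$ is bounded, so $\dot W$ is holomorphic with $L^2$ norm $\lesssim1$. If $\theta$ vanishes to order $k$ at $b$, then
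\[
|\dot R_\theta|^2\lesssim r^{2k+1}\oint_{|\xi|=r}|\dot W|^2\,|d\xi|\qquad(\rho<r<\rho_0).
\]
Dividing by $r^{2k+1}$ and integrating in $r$, we find $|\dot R_\theta|\lesssim|\log\rho|^{-1/2}$ for every $\theta$, and $|\dot R_{\theta^*}|\lesssim\rho^3=t^{6/5}$. Along the whole path, therefore,
\begin{equation}\label{frozen}
R_\theta(W)=o(t),\qquad R_{\theta^*}(W)=4t^2+o(t^2).
\end{equation}

\medskip\noindent\emph{Step 5: the contradiction.}
By (\ref{residue}) and (\ref{frozen}),
\[
\sum_j\bigl[(\varepsilon_j-1)\theta_j(0)+s_j\theta_j'(0)\bigr]=o(t)
\]
for every $\theta$. The exact solutions of this linear system are the principal parts of elements of $H^0(2A)$. Hence $s_j=\beta_0+\beta\iota_j+o(t)$, where
\[
\beta_0=\tfrac14\sum_js_j,\qquad\beta=\tfrac14\sum_j\iota_j^{-1}s_j .
\]
Now (\ref{thetastar}) and (\ref{residue}) give
\[
R_{\theta^*}(W)=\sum_j\iota_j^{-2}(\beta_0+\beta\iota_j)^2+o(t^2)=4\beta^2+o(t^2).
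\]
Comparing with (\ref{frozen}), we get $\beta^2=t^2+o(t^2)$ along the path. But $\beta$ moves continuously from $t+O(t^2)$ to $-t+O(t^2)$, which is impossible. Thus $d(W^+,W^-)/t\to\infty$, and Step~3 completes the proof.
\end{proof}

\section{Discussion}\label{secdisc}

On the cylinder, the sphere and the torus, the geodesic distance between two lumps can be read off, up to a constant factor, from the two configurations alone. It consists of the cost of changing the field pointwise and the cost of transporting its energy. On the cylinder this determines the completion and also the geometry at large distances. Collapse can be reached in finite time from every multilump, yet almost no initial velocity leads to it. All of these statements concern the adiabatic approximation, and we make no claim about blow-up in the full field theory.

Several questions remain. We have not found the best constant $C_n$. Theorem~\ref{thmfail} rules out a common distance formula of the form (\ref{defD}) for all compact surfaces, but we have not classified the surfaces of genus $g\ge2$ on which it holds. We also do not know whether a shortest path between two lumps can pass through a collapsed configuration, or whether the divergence of curvature found in the examples of \cite{Rom,SpeL2} occurs at every boundary point.

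\appendix
\section*{Appendix A: Proof of Lemma \ref{lemkoebe}}

If $m$ is constant, its value is singular and the sets in question are empty. Assume that $m$ is not constant.

Let $R$ be an open rectangle of height less than $2\pi$ in the plane of $\log s$, such that $\exp R$ contains no singular value. Over $\exp R$, the function $m$ is an unramified covering with at most $n$ sheets, and these avoid $w=0,\infty$. Each inverse branch lifts to a univalent function $h:R\to\C$ that is injective modulo $2\pi i$. So $h(R)$ contains no disc of radius greater than $\pi$.

By Koebe's one-quarter theorem, $|h'|\le4\pi/\dist(\cdot,\partial R)$. By Koebe's distortion theorem, the values of $|h'|$ on a compact set $R'\subset R$ are comparable, with a constant depending only on the shapes of $R'$ and $R$ \cite[\S1.3]{Pom}. For $E\subset R$, the area of $\{m\in\exp E\}$ is the sum over the branches of $\int_E|h'|^2$.

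For (i), take $R=(k-1,k+3)\times{\rm int}(3I)$ and $R'=[k,k+2]\times\overline{2I}$. For (ii), cover $A_k$ by two half-annuli, and use rectangles of width $3$ and height $3\pi/2$.

The lemma also holds on the surfaces of Theorem~\ref{thmlow}. On the round sphere, use the same coordinate $z=\log w$ and the same singular values. The area element is $\sech^2x\,dx\,dy$. This weight is bounded, and it varies by a bounded factor on $h(R')$, which has bounded diameter. On a flat torus, $m$ is an elliptic function of degree at most $n$, and we take as singular values its critical values, of which there are at most $2n$. The lifted branches are injective modulo the lattice, so the argument is unchanged. \hfill$\Box$

\section*{Appendix B: Proof of Lemma \ref{lemcap}}

We use the following form of the Chern--Levine--Nirenberg inequality \cite[Chapter III, \S3]{Dem}. Let $\Phi$ be a bounded plurisubharmonic function and $S$ a closed positive $(1,1)$-current on an open subset of $\C^N$. Then $(i\partial\bar\partial\Phi)^{N-1}\wedge S$ is a positive measure, finite on compact sets, which agrees with the usual product wherever $\Phi$ and $S$ are smooth.

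It suffices to work in a small coordinate ball about a point of $K$, with coordinates $v\in\C^N$. Let $\omega=i\partial\bar\partial\Phi$ be the K\"ahler form. Represent $\varsigma$ by a holomorphic function $\varsigma_0$ with $|\varsigma_0|<1/e$, so that $\log|\varsigma|^2-\log|\varsigma_0|^2$ is smooth. Put $\psi_0=\log(-\log|\varsigma_0|^2)$.

The function $-\psi_0$ is plurisubharmonic, being a convex increasing function of $\log|\varsigma_0|^2$. Where $\varsigma_0\ne0$, it satisfies
\[
i\partial\bar\partial(-\psi_0)=i\partial\psi_0\wedge\bar\partial\psi_0 .
\]
On a smaller ball, $-\log|\varsigma|^2$ and $-\log|\varsigma_0|^2$ are comparable and bounded below by a positive constant. Hence, away from the zeros of $\varsigma$,
\[
\omega+i\partial\psi\wedge\bar\partial\psi\le CS,\qquad S=i\partial\bar\partial\bigl(\Phi+|v|^2-\psi_0\bigr).
\]
It follows that $(1+|\nabla\psi|^2)\,\omega^N\le C'\,\omega^{N-1}\wedge S$ there, and the right-hand side has locally finite mass. The zeros of $\varsigma$ in $M$ have zero volume, so the lemma follows. \hfill$\Box$

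\end{document}
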